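\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assu}{Assumption}
\newtheorem{nota}[thm]{Notation}
\newtheorem*{nota*}{Notation}

\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
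\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mult}{mult}

\title[Fundamental groups of rational homology cells]
{Every finite group is the fundamental group \\ of an affine rational homology cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite group is the fundamental group of a smooth complex affine variety with the rational homology of a point.
More generally, this holds for the orbifold fundamental group of any $\Q$-acyclic quotient of a smooth quasi-projective variety by a finite group.
As an application, we construct a smooth $\Q$-acyclic affine variety whose fundamental group is not residually finite.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

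All varieties in this paper are irreducible and defined over $\C$, and topological notions refer to the Euclidean topology.
Let $\Lambda$ be a subring of $\Q$.
A space is \textit{$\Lambda$-acyclic} if its reduced homology with coefficients in $\Lambda$ vanishes.
A smooth $\Lambda$-acyclic affine variety is called \textit{an affine $\Lambda$-homology cell}.
We study the following problem:

\begin{prob}\label{prob:main}
Determine the finite groups which are fundamental groups of affine $\Q$-homology cells.
\end{prob}

This problem has two classical models.
Serre \cite{Ser58} realized every finite group as the fundamental group of a smooth projective variety.
Kervaire \cite{Ker69} showed that a finitely presented group $\Gamma$ is the fundamental group of a homology sphere of dimension at least five if and only if $H_{1}(\Gamma, \Z)=H_{2}(\Gamma, \Z)=0$.
Neither method applies directly to Problem \ref{prob:main}.
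Serre's varieties are quotients of complete intersections, and in general they have large middle cohomology.
Kervaire's surgeries are not algebraic.

In dimension two, affine $\Q$-homology cells have been studied in detail; see \cite{Fuj82, GM88, MS91, Pel21}.
There the fundamental group is restricted.

\begin{ex}\label{ex:plane}
Let $\wt X=\{xz=y^{m}-1\} \subset \A^{3}_{(x,y,z)}$.
This Danielewski surface is simply connected and its Euler number is $m$.
The $m$-th roots of unity act freely on it by $(x,y,z) \mapsto (\zeta x, \zeta y, \zeta^{-1}z)$.
Hence the quotient is an affine $\Q$-homology cell with fundamental group $\Z/m\Z$.

On the other hand, let $X$ be any affine $\Q$-homology cell of dimension two.
Then $H_{2}(X, \Z)$ is free and hence zero, and Hopf's theorem gives $H_{2}(\pi_{1}(X), \Z)=0$.
Thus no alternating group of degree at least four occurs in dimension two.
\end{ex}

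Products of the surfaces in Example \ref{ex:plane} realize all finite abelian groups.
We know of no earlier construction which applies to an arbitrary finite group.

We prove two main theorems.
The first solves Problem \ref{prob:main}.

\begin{thm}\label{thm:finite}
Let $G$ be a finite subgroup of $\SL_{n}(\C)$.
Then there is an affine $\Z[1/|G|]$-homology cell $X$ of dimension $n^{2}+n$ such that $\pi_{1}(X) \cong G$.
In particular, every finite group is the fundamental group of an affine $\Q$-homology cell.
\end{thm}

The second says that, as far as fundamental groups are concerned, an acyclic quotient orbifold is as good as a homology cell.
For an action of a finite group $G$ on a variety $Y$, we write $\pi_{1}(Y, G)$ for the orbifold fundamental group (see Definition \ref{defi:orb}).

\begin{thm}\label{thm:orb}
Let a finite group $G$ act on a smooth quasi-projective variety $Y$, and let $\Lambda$ be a subring of $\Q$ containing $1/|G|$.
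Suppose that $Y/G$ is $\Lambda$-acyclic.
Then there is an affine $\Lambda$-homology cell $X$ such that $\pi_{1}(X) \cong \pi_{1}(Y, G)$.
\end{thm}

Here $Y$ itself need not be acyclic and $Y/G$ need not be smooth.
This freedom produces infinite groups as well.

\begin{cor}\label{cor:infinite}
Each of the following is the fundamental group of an affine $\Q$-homology cell:
\begin{enumerate}
\item[\textup{(a)}] Any finitely generated virtually abelian group $\Gamma$ such that $H_{i}(\Gamma, \Q)=0$ for all $i \geq 1$.
\item[\textup{(b)}] The mapping class group $\Mod_{2}$ of a closed surface of genus two.
\item[\textup{(c)}] A certain central extension of $\Sp_{4}(\Z)$ by $\Z$ which is not residually finite.
\end{enumerate}
\end{cor}

Smooth projective varieties with non-residually finite fundamental groups are due to Toledo \cite{Tol93}.
The case (c), which rests on a theorem of Deligne \cite{Del78}, shows that this phenomenon also occurs for smooth varieties with the rational homology of a point.

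We do not settle the integral version of Problem \ref{prob:main}.
In particular, we do not know whether every finite group satisfying Kervaire's conditions is the fundamental group of an affine $\Z$-homology cell.
Our varieties do not answer this question (see Remark \ref{rem:integral}).

The idea of the proof is as follows.
Embed $G$ into $\SL_{n}(\C)$.
Then $(\GL_{n}(\C) \times Y)/G$ is smooth and has the $\Lambda$-homology of $\GL_{n}(\C)$.
The homology of $\GL_{n}(\C)$ is killed by adding the divisor of singular matrices, but $G$ has fixed points on this divisor.
We therefore add it by an affine modification whose center lies over a free orbit in $Y$.
This separates the divisor into $|G|$ disjoint copies, and the action stays free.

The use of affine modifications to produce acyclic varieties is due to Kaliman \cite{Kal94} and Kaliman--Zaidenberg \cite{KZ99}.
The separation of a divisor into several copies is the mechanism behind Danielewski surfaces \cite{Fie94}; compare also \cite{ADF17, DF18}.
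Our construction is a non-abelian counterpart of Example \ref{ex:plane}.

The sections are arranged as follows.

In \S \ref{sec:modif}, we construct the variety $X$.
In \S \ref{sec:homology}, we compute its homology.
In \S \ref{sec:pi1}, we compute its fundamental group and prove Theorems \ref{thm:finite} and \ref{thm:orb}.

The last two sections concern Corollary \ref{cor:infinite}.
In \S \ref{sec:loop}, we use a second modification to make a loop at infinity central.
In \S \ref{sec:infinite}, we apply our results to algebraic tori and to the moduli space of curves of genus two.

\begin{nota*}
The following symbols are used without further comment:
\begin{itemize}
\item $M$: the affine space of complex $n \times n$ matrices.
\item $\Delta \coloneqq \{\det=0\} \subset M$ and $M^{*} \coloneqq M \setminus \Delta=\GL_{n}(\C)$.
\item $T_{y}Y$: the tangent space of $Y$ at $y$, regarded as an affine space.
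\item $H^{i}_{c}$: cohomology with compact supports.
\item $N_{G}$: the module of coinvariants of a $G$-module $N$.
\item $EG$: a contractible CW complex with a free cellular action of $G$.
\item $[g, \Gamma]$: the normal subgroup of $\Gamma$ generated by the commutators $[g,h]$ with $h \in \Gamma$.
\end{itemize}
When no coefficient ring is indicated, it is $\Z$.
\end{nota*}

\section{Affine modifications along free orbits}\label{sec:modif}

This section contains the construction of $X$.
Until the proofs of the main theorems in \S \ref{sec:pi1}, we work in the following setting:

\begin{assu}\label{assu}
$G$ is a finite subgroup of $\SL_{n}(\C)$, and $Y$ is a smooth affine variety of dimension $d \geq 1$ with a faithful action of $G$.
\end{assu}

Each non-trivial element of $G$ fixes a proper closed subset of $Y$.
Hence we can choose a point $y_{0} \in Y$ with trivial stabilizer.
Let $O \coloneqq Gy_{0}$ and let $I \subset \C[Y]$ be the ideal of $O$.
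We set
\begin{align}
\mc{Y} \coloneqq \Spec \C[Y][t, t^{-1}I].
\end{align}

\begin{lem}\label{lem:family}
The morphism $t \colon \mc{Y} \to \A^{1}$ has the following properties:
\begin{enumerate}
\item[\textup{(1)}] It is smooth of relative dimension $d$.
\item[\textup{(2)}] $t^{-1}(\C^{*})=Y \times \C^{*}$ and $t^{-1}(0)=\bigsqcup_{y \in O} T_{y}Y$.
\item[\textup{(3)}] The action of $G$ on $Y \times \C^{*}$ extends to $\mc{Y}$, and $g \in G$ maps $T_{y}Y$ onto $T_{gy}Y$.
\item[\textup{(4)}] It has a section $\sigma$ such that $\sigma(\tau)=(y_{0}, \tau)$ for $\tau \neq 0$ and $\sigma(0) \in T_{y_{0}}Y$.
\end{enumerate}
\end{lem}

\begin{proof}
This is the deformation of $Y$ to the normal cone of $O$ (see \cite[Chapter 5]{Ful98}).
The ring $R \coloneqq \C[Y][t, t^{-1}I]$ is a domain and hence flat over $\C[t]$.
We have
\begin{align*}
R[t^{-1}]=\C[Y][t, t^{-1}] \quad \text{and} \quad R/tR \cong \bigoplus_{k \geq 0} I^{k}/I^{k+1}.
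\end{align*}
Since $Y$ is smooth and $O$ is reduced, this gives (2) as an equality of schemes.
All the fibers are thus smooth, and (1) follows.
The ideal $I$ is $G$-stable, which gives (3).
Finally, evaluation at $y_{0}$ is a $\C[t]$-algebra homomorphism $R \to \C[t]$ sending $t^{-1}I$ to zero.
It defines the section in (4).
\end{proof}

\begin{nota}\label{nota:main}
Let $G$ act on $M$ by left multiplication.
This action preserves $\det$ because $G \subset \SL_{n}(\C)$.
We define:
\begin{itemize}
\item $\wt X \coloneqq \{(a, \eta) \in M \times \mc{Y} \mid \det a=t(\eta)\}$, with the diagonal action of $G$.
\item $p \colon \wt X \to M$: the projection.
\item $s \colon M \to \wt X$: the section $a \mapsto (a, \sigma(\det a))$ of $p$.
\item $D_{y} \coloneqq \Delta \times T_{y}Y \subset \wt X$ for $y \in O$.
\item $q \colon \wt X \to X \coloneqq \wt X/G$: the quotient morphism.
\item $D \coloneqq q(D_{y_{0}})$ and $X^{*} \coloneqq X \setminus D$.
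\item $e \coloneqq q \circ s \colon M \to X$.
\end{itemize}
In the terminology of \cite{KZ99}, $\wt X$ is the affine modification of $M \times Y$ along the divisor $\Delta \times Y$ with center $\Delta \times O$.
\end{nota}

\begin{lem}\label{lem:smooth}
The following hold:
\begin{enumerate}
\item[\textup{(1)}] $\wt X$ is a smooth affine variety of dimension $n^{2}+d$ on which $G$ acts freely.
Hence $X$ is a smooth affine variety of the same dimension.
\item[\textup{(2)}] $D$ is an irreducible divisor and $X^{*}=(M^{*} \times Y)/G$.
\item[\textup{(3)}] $e^{-1}(D)=\Delta$, and $e(a)$ is the orbit of $(a, y_{0})$ for $a \in M^{*}$.
\end{enumerate}
\end{lem}

\begin{proof}
The morphism $p$ is a base change of $t$, so it is smooth and affine.
Thus $\wt X$ is smooth and affine.
Lemma \ref{lem:family} (2) gives
\begin{align}\label{eq:strata}
p^{-1}(M^{*})=M^{*} \times Y \quad \text{and} \quad p^{-1}(\Delta)=\bigsqcup_{y \in O} D_{y}.
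\end{align}
Since $p$ is open, $p^{-1}(M^{*})$ is dense in $\wt X$.
Hence $\wt X$ is irreducible.

The action on $M^{*} \times Y$ is free because the action on $M^{*}$ is free.
The action on $p^{-1}(\Delta)$ is free because $G$ permutes the disjoint sets $D_{y}$ simply transitively.
This proves (1).
The assertions (2) and (3) follow from (\ref{eq:strata}), the irreducibility of $\Delta$, and Lemma \ref{lem:family} (4).
\end{proof}

\section{Homology groups}\label{sec:homology}

We compare the pairs $(M, M^{*})$ and $(X, X^{*})$ by means of $e$.
The divisors $\Delta$ and $D$ are singular when $n \geq 2$, so we use duality in place of the Thom isomorphism.
If $W$ is an oriented manifold of real dimension $m$ and $A \subset W$ is a closed locally contractible subset, then
\begin{align}\label{eq:duality}
H_{k}(W, W \setminus A) \cong H^{m-k}_{c}(A)
\end{align}
by \cite[Chapter VIII, \S 7]{Dol72}.
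Complex algebraic sets are locally contractible, and their cohomology groups with compact supports are finitely generated.

\begin{lem}\label{lem:relative}
The map $e_{*} \colon H_{k}(M, M^{*}) \to H_{k}(X, X^{*})$ is an isomorphism for every $k$.
\end{lem}

\begin{proof}
Choose pairwise disjoint open neighborhoods $N_{y} \subset \wt X$ of the closed sets $D_{y}$, and set
\begin{align*}
W \coloneqq \bigcap_{g \in G} g^{-1}N_{gy_{0}} \quad \text{and} \quad W_{0} \coloneqq s^{-1}(W).
\end{align*}
Then $W$ is open, $W \cap p^{-1}(\Delta)=D_{y_{0}}$, and the translates of $W$ are pairwise disjoint.
Hence the covering map $q$ sends $(W, D_{y_{0}})$ homeomorphically onto $(q(W), D)$.
Also, $W_{0}$ is an open neighborhood of $\Delta$ because $s(\Delta) \subset D_{y_{0}}$.
By excision, it is enough to show that
\begin{align}\label{eq:section}
s_{*} \colon H_{k}(W_{0}, W_{0} \setminus \Delta) \to H_{k}(W, W \setminus D_{y_{0}})
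\end{align}
is an isomorphism.

The composition of (\ref{eq:section}) with $p_{*} \colon H_{k}(W, W \setminus D_{y_{0}}) \to H_{k}(M, M^{*})$ is the excision isomorphism.
Thus (\ref{eq:section}) is a split injection.
Next, (\ref{eq:duality}) and $D_{y_{0}} \cong \Delta \times \A^{d}$ give
\begin{align*}
H_{k}(W, W \setminus D_{y_{0}})
&\cong H^{2n^{2}+2d-k}_{c}(\Delta \times \A^{d})\\
&\cong H^{2n^{2}-k}_{c}(\Delta)
\cong H_{k}(W_{0}, W_{0} \setminus \Delta).
\end{align*}
So the source and the target of (\ref{eq:section}) are isomorphic finitely generated abelian groups.
A split injection between such groups is bijective, as one sees by comparing ranks and orders of torsion subgroups.
\end{proof}

\begin{lem}\label{lem:open}
Let $\Lambda$ be a subring of $\Q$ containing $1/|G|$, and suppose that $Y/G$ is $\Lambda$-acyclic.
Then $e_{*} \colon H_{*}(M^{*}, \Lambda) \to H_{*}(X^{*}, \Lambda)$ is an isomorphism.
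\end{lem}

\begin{proof}
Since $|G|$ is invertible in $\Lambda$, the $\Lambda$-homology of the quotient of a variety by $G$ is the module of coinvariants of its $\Lambda$-homology.
The $\Lambda$-module $H_{*}(M^{*}, \Lambda)$ is free.
Moreover, $G$ acts trivially on it, because the action of $G$ on $M^{*}$ extends to an action of the connected group $\GL_{n}(\C)$.
The K\"unneth formula therefore gives
\begin{align*}
H_{*}(X^{*}, \Lambda)
&\cong \bigl( H_{*}(M^{*}, \Lambda) \otimes_{\Lambda} H_{*}(Y, \Lambda) \bigr)_{G}\\
&\cong H_{*}(M^{*}, \Lambda) \otimes_{\Lambda} H_{*}(Y/G, \Lambda).
\end{align*}
By Lemma \ref{lem:smooth} (3), $e_{*}$ corresponds to the map $\alpha \mapsto \alpha \otimes [\mathrm{pt}]$.
This is an isomorphism by the hypothesis on $Y/G$.
\end{proof}

\begin{prop}\label{prop:acyclic}
Under the hypotheses of Lemma \ref{lem:open}, $X$ is an affine $\Lambda$-homology cell.
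\end{prop}

\begin{proof}
The map $e$ induces a morphism from the long exact sequence of $(M, M^{*})$ to that of $(X, X^{*})$.
By Lemmas \ref{lem:relative} and \ref{lem:open} and the five lemma, $H_{*}(M, \Lambda) \cong H_{*}(X, \Lambda)$.
Since $M$ is an affine space, $X$ is $\Lambda$-acyclic.
It is smooth and affine by Lemma \ref{lem:smooth}.
\end{proof}

\begin{rem}\label{rem:integral}
Suppose that $Y=\A^{n}$ with the linear action and $G \neq 1$.
After conjugation, $G$ lies in the unitary group $\mathrm{U}(n)$.
Then $M^{*} \to X^{*}$ is homotopy equivalent to the covering $\mathrm{U}(n) \to G \backslash \mathrm{U}(n)$ of closed oriented manifolds.
It has degree $|G|$ on the top homology.
Lemma \ref{lem:relative} thus shows that $X$ is not $\Z$-acyclic.
\end{rem}

\section{Fundamental groups}\label{sec:pi1}

We begin with the definition of the orbifold fundamental group and a standard fact on complements of divisors.

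\begin{defi}\label{defi:orb}
For an action of a finite group $G$ on a variety $Y$, which need not be faithful, we set
\begin{align*}
\pi_{1}(Y, G) \coloneqq \pi_{1}\bigl((Y \times EG)/G\bigr).
\end{align*}
This group is an extension of $G$ by $\pi_{1}(Y)$.
\end{defi}

Let $E$ be an irreducible divisor in a smooth variety $V$.
\textit{A meridian} of $E$ is the positively oriented boundary of a small holomorphic disc which meets $E$ only at its center, transversally and at a smooth point of $E$.

\begin{lem}\label{lem:meridian}
The map $\pi_{1}(V \setminus E) \to \pi_{1}(V)$ is surjective, and its kernel is normally generated by any meridian of $E$.
\end{lem}

\begin{proof}
The real codimensions of $E$ and $\Sing E$ in $V$ are two and at least four respectively.
Hence a general loop avoids $E$.
Likewise, a general homotopy avoids $\Sing E$ and meets $E$ transversally in finitely many points.
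So the map is surjective and its kernel is normally generated by meridians.
All meridians are freely homotopic in $V \setminus E$ because $E \setminus \Sing E$ is connected.
\end{proof}

\begin{prop}\label{prop:pi1}
There is an isomorphism $\pi_{1}(X) \cong \pi_{1}(Y, G)$.
Under this isomorphism, the morphism $j \colon Y \to X$ given by $y \mapsto q(1_{n}, y)$ induces the natural inclusion $\pi_{1}(Y) \to \pi_{1}(Y, G)$.
\end{prop}

\begin{proof}
Consider the maps
\begin{align}\label{eq:borel}
X^{*} \longleftarrow (M^{*} \times Y \times EG)/G \longrightarrow \C^{*} \times \bigl((Y \times EG)/G\bigr),
\end{align}
where the second is induced by $\det \colon M^{*} \to \C^{*}$.
The first is a fiber bundle with fiber $EG$ because $G$ acts freely on $M^{*} \times Y$.
The second is a fiber bundle with fiber $\SL_{n}(\C)$.
Both fibers are connected and simply connected.
Hence (\ref{eq:borel}) gives
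\begin{align}\label{eq:product}
\pi_{1}(X^{*}) \cong \Z \times \pi_{1}(Y, G).
\end{align}

The function $\det \circ\, p$ descends to a regular function on $X$ with zero set $D$.
Its pull-back by the curve $\tau \mapsto e(\diag(\tau, 1, \dots, 1))$ is $\tau$.
Hence this curve meets $D$ transversally at a smooth point, and a small circle $\{|\tau|=\varepsilon\}$ gives a meridian of $D$.
Along this meridian, the determinant winds once around the origin and the coordinate in $Y$ is constantly $y_{0}$.
Therefore it generates the factor $\Z$ in (\ref{eq:product}).
The first assertion now follows from Lemma \ref{lem:meridian}, and the second from the description (\ref{eq:borel}).
\end{proof}

We are ready to prove the main theorems.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Take $Y=\A^{n}$ with the linear action of $G$.
Then Assumption \ref{assu} holds.
The quotient $Y/G$ is contractible by scalar multiplication, and $\pi_{1}(Y, G) \cong G$.
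By Lemma \ref{lem:smooth} and Propositions \ref{prop:acyclic} and \ref{prop:pi1}, the variety $X$ of Notation \ref{nota:main} has the required properties.

For the last assertion, let $\rho$ be a faithful representation of a given finite group.
Then $\rho \oplus (\det \rho)^{-1}$ embeds it into a special linear group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orb}]
Fix an embedding $G \subset \SL_{n}(\C)$.
We reduce to the situation of Assumption \ref{assu}.

By Jouanolou's lemma \cite[Lemme 1.5]{Jou73}, every quasi-projective variety is the base of a Zariski locally trivial affine space bundle with affine total space.
Let $\psi \colon J \to Y$ be such a bundle, and set
\begin{align*}
J' \coloneqq \Bigl\{ (z_{g})_{g \in G} \in \prod_{g \in G} J \Bigm| g \cdot \psi(z_{g}) \text{ is independent of } g \Bigr\}.
\end{align*}
Then $J'$ is affine, and the map $(z_{g}) \mapsto \psi(z_{1})$ makes it an affine space bundle over $Y$.
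This map is equivariant for the action $h \cdot (z_{g})_{g}=(z_{h^{-1}g})_{g}$.

Now $Y' \coloneqq J' \times \A^{n}$ with the diagonal action satisfies Assumption \ref{assu}.
The projection $Y' \to Y$ is equivariant and is a homotopy equivalence.
Hence $\pi_{1}(Y', G) \cong \pi_{1}(Y, G)$ and
\begin{align*}
H_{*}(Y'/G, \Lambda) \cong H_{*}(Y', \Lambda)_{G} \cong H_{*}(Y, \Lambda)_{G} \cong H_{*}(Y/G, \Lambda).
\end{align*}
The theorem follows from Propositions \ref{prop:acyclic} and \ref{prop:pi1} applied to $Y'$.
\end{proof}

\section{Loops at infinity}\label{sec:loop}

In this section, $X$ is an arbitrary affine $\Q$-homology cell.
We realize certain quotients of $\pi_{1}(X)$ by a modification of $X \times \C^{*}$ with center a point, as in \cite{Kal94}.

\begin{defi}\label{defi:loop}
Let $V$ be a smooth variety.
We call $g \in \pi_{1}(V)$ \textit{a loop at infinity} if there are a smooth curve $C$, a point $c \in C$ and a morphism $\gamma \colon C \setminus \{c\} \to V$ which sends a small positively oriented circle around $c$ to a loop in the conjugacy class of $g$.
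\end{defi}

Morphisms of varieties send loops at infinity to loops at infinity.

\begin{prop}\label{prop:central}
Let $\Gamma \coloneqq \pi_{1}(X)$ and let $g \in \Gamma$ be a loop at infinity.
Then $\Gamma/[g, \Gamma]$ is the fundamental group of an affine $\Q$-homology cell.
\end{prop}

\begin{proof}
Take $C$, $c$ and $\gamma$ as in Definition \ref{defi:loop}.
After shrinking $C$, we choose a regular function $u$ on $C$ which has a simple zero at $c$ and no other zero.
Let $\ol X$ be a smooth projective compactification of $X$.
Since $X$ is affine, $B \coloneqq \ol X \setminus X$ is a divisor.
Set
\begin{align*}
U \coloneqq X \times \C^{*} \subset V_{0} \coloneqq \ol X \times \A^{1}_{(t)}.
\end{align*}
The morphism $(\gamma, u)$ extends to $\gamma_{0} \colon C \to V_{0}$.

\noindent{\ul{Step 1}}:
We construct a smooth quasi-projective variety $V \supset U$ such that $E \coloneqq V \setminus U$ is a divisor isomorphic to $\A^{\dim X}$ and $(g, 1) \in \Gamma \times \Z=\pi_{1}(U)$ is a meridian of $E$.

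Inductively, let $V_{k+1} \to V_{k}$ be the blow-up at $x_{k} \coloneqq \gamma_{k}(c)$, and let $\gamma_{k+1}$ be the lift of $\gamma_{k}$.
Each $x_{k}$ lies in $\{t=0\}$, so $U$ is open in each $V_{k}$.
The function $t \circ \gamma_{k}=u$ has a simple zero at $c$.
Hence the divisor $\{t=0\} \subset V_{k}$ is smooth at $x_{k}$ and $\gamma_{k}$ is transversal to it.
For $k \geq 1$, its unique component through $x_{k}$ is the exceptional divisor of $V_{k} \to V_{k-1}$.

Let $B_{k} \subset V_{k}$ be the strict transform of $B \times \A^{1}$, and let $m_{k}$ be the multiplicity of $c$ in $\gamma_{k}^{*}B_{k}$.
This is a non-negative integer because $\gamma_{k}(C \setminus \{c\}) \subset U$.
By the transversality above,
\begin{align*}
m_{k+1}=m_{k}-\mult_{x_{k}}B_{k}.
\end{align*}
Thus $m_{k}$ decreases strictly as long as it is positive, and we can fix $k$ with $x_{k} \notin B_{k}$.
Then the divisor $V_{k} \setminus U$ is smooth at $x_{k}$.

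Define $V$ as the complement in $V_{k+1}$ of the strict transform of $V_{k} \setminus U$.
Then $E$ is the complement of a hyperplane in the exceptional divisor $\P^{\dim X}$.
The curve $\gamma_{k+1}$ meets $E$ transversally at $x_{k+1}$.
Hence $(g, 1)$ is a meridian of $E$.

\noindent{\ul{Step 2}}:
We show that $V$ is $\Q$-acyclic and $\pi_{1}(V) \cong \Gamma/[g, \Gamma]$.

The variety $U$ has the rational homology of $\C^{*}$, and the class of $(g, 1)$ spans $H_{1}(U, \Q)$.
By the Thom isomorphism, the rational homology of $(V, U)$ is $\Q$ in degree two and zero in the other degrees.
The connecting homomorphism sends a generator to the class of a meridian.
Hence $V$ is $\Q$-acyclic.

By Lemma \ref{lem:meridian}, $\pi_{1}(V)$ is obtained from $\Gamma$ by adjoining a central element $z$ and imposing $gz=1$.
Eliminating $z$, we obtain $\Gamma/[g, \Gamma]$.

\noindent{\ul{Step 3}}:
Jouanolou's lemma gives a smooth affine variety homotopy equivalent to $V$.
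By Step 2, it is the desired homology cell.
\end{proof}

\section{Infinite groups}\label{sec:infinite}

In this section, we prove Corollary \ref{cor:infinite}.
Orbifold fundamental groups will be identified by the next lemma.

\begin{lem}\label{lem:cover}
Let a group $\Gamma$ act on a connected and simply connected manifold $\mc{T}$.
Let $\Gamma'$ be a normal subgroup of finite index which acts freely and properly discontinuously.
Then $\pi_{1}(\mc{T}/\Gamma', \Gamma/\Gamma') \cong \Gamma$.
\end{lem}

\begin{proof}
Set $G \coloneqq \Gamma/\Gamma'$.
Then $((\mc{T}/\Gamma') \times EG)/G=(\mc{T} \times EG)/\Gamma$, and $\Gamma$ acts freely and properly discontinuously on the simply connected space $\mc{T} \times EG$.
\end{proof}

\subsection{Virtually abelian groups}

\begin{prop}\label{prop:abelian}
The case \textup{(a)} of Corollary \ref{cor:infinite} holds.
\end{prop}

\begin{proof}
Choose a normal subgroup $L \cong \Z^{r}$ of finite index in $\Gamma$, and set $G \coloneqq \Gamma/L$ and $L_{\C} \coloneqq L \otimes \C$.
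Since $H^{2}(G, L_{\C})=0$, the push-out of the extension $\Gamma$ along $L \subset L_{\C}$ splits.
Hence $\Gamma$ acts on $L_{\C}$ by affine transformations, with $L$ acting by translations.
The induced action of $G$ on $Y \coloneqq L_{\C}/L \cong (\C^{*})^{r}$ is by automorphisms of the torus followed by translations, so it is algebraic.

Lemma \ref{lem:cover} gives $\pi_{1}(Y, G) \cong \Gamma$.
Moreover,
\begin{align*}
H_{*}(Y/G, \Q) \cong H_{*}(L, \Q)_{G} \cong H_{*}(\Gamma, \Q).
\end{align*}
Thus Theorem \ref{thm:orb} applies.
\end{proof}

\subsection{Curves of genus two}

Let $T \in \Mod_{2}$ be the Dehn twist along an essential separating simple closed curve.
We use three known results.

\begin{thm}[{\cite{Igu60}}]\label{thm:igusa}
The coarse moduli space of smooth complex curves of genus two is the quotient of $\A^{3}$ by a linear action of $\Z/5\Z$.
In particular, it is affine and contractible.
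\end{thm}

\begin{thm}[{\cite{Bir71, Pow78}}]\label{thm:torelli}
The kernel of the natural surjection $\Mod_{2} \to \Sp_{4}(\Z)$ is normally generated by $T$.
\end{thm}

\begin{thm}[{\cite{Del78}}]\label{thm:deligne}
The inverse image of $\Sp_{4}(\Z)$ in the universal covering group of $\Sp_{4}(\R)$ is not residually finite.
\end{thm}

The facts on Teichm\"uller spaces, level structures and degenerations used in the next proof can be found in \cite[Chapters X, XV and XVI]{ACG11}.

\begin{prop}\label{prop:genus2}
Both $\Mod_{2}$ and $\Xi \coloneqq \Mod_{2}/[T, \Mod_{2}]$ are fundamental groups of affine $\Q$-homology cells.
\end{prop}

\begin{proof}
Let $Y_{0}$ be the moduli space of smooth curves of genus two with a symplectic level three structure, and let $G \coloneqq \Sp_{4}(\F_{3})$.
Then $Y_{0}$ is a smooth variety.
It is the quotient of the Teichm\"uller space by the free action of the kernel of the surjection $\Mod_{2} \to G$.
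Lemma \ref{lem:cover} gives $\pi_{1}(Y_{0}, G) \cong \Mod_{2}$.
By Theorem \ref{thm:igusa}, $Y_{0}/G$ is contractible and affine.
In particular $Y_{0}$ is affine.

Embed $G$ into $\SL_{n}(\C)$ and set $Y \coloneqq Y_{0} \times \A^{n}$, so that Assumption \ref{assu} holds.
By Propositions \ref{prop:acyclic} and \ref{prop:pi1}, we obtain an affine $\Q$-homology cell $X$ with $\pi_{1}(X) \cong \Mod_{2}$.
We also obtain a morphism $Y_{0} \to X$, $y \mapsto j(y, 0)$, which induces the inclusion $\pi_{1}(Y_{0}) \subset \Mod_{2}$.

Next take a family of stable curves over a smooth pointed curve $(C, c)$ with smooth total space, whose only singular fiber lies over $c$ and consists of two elliptic curves meeting at one point.
Its monodromy around $c$ is conjugate to $T^{\pm 1}$, which acts trivially on the first homology of a smooth fiber.
After replacing $C$ by an \'etale neighborhood of $c$, we can therefore choose a level three structure over $C \setminus \{c\}$.
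The resulting morphism $C \setminus \{c\} \to Y_{0} \to X$ shows that $T$ or $T^{-1}$ is a loop at infinity of $X$.
Since $[T^{-1}, \Mod_{2}]=[T, \Mod_{2}]$, the assertion on $\Xi$ follows from Proposition \ref{prop:central}.
\end{proof}

\begin{lem}\label{lem:nonrf}
The group $\Xi$ is a central extension of $\Sp_{4}(\Z)$ by $\Z$, and it is not residually finite.
\end{lem}

\begin{proof}
Write $\Sigma \coloneqq \Sp_{4}(\Z)$.
For $\alpha \in H^{2}(\Sigma, \Z)$, let $\Sigma_{\alpha}$ be the corresponding central extension of $\Sigma$ by $\Z$.
For each integer $k \neq 0$, the push-out along $k \colon \Z \to \Z$ embeds $\Sigma_{\alpha}$ into $\Sigma_{k\alpha}$ as a subgroup of index $|k|$.

Let $\beta$ be the class of the group in Theorem \ref{thm:deligne}.
If $k\beta=0$ for some $k \neq 0$, then $\Sigma_{\beta}$ embeds into the residually finite group $\Sigma \times \Z$, a contradiction.
Hence $\beta$ has infinite order.
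Since $\Sigma$ is finitely presented, we have $H^{2}(\Sigma, \Z) \otimes \Q \cong H^{2}(\Sigma, \Q)$.
Thus $\beta$ is non-zero in $H^{2}(\Sigma, \Q)$.

By Theorem \ref{thm:torelli}, the kernel $Z$ of $\Xi \to \Sigma$ is the central cyclic subgroup generated by $T$.
Proposition \ref{prop:genus2} and Hopf's theorem give $H^{1}(\Xi, \Q)=H^{2}(\Xi, \Q)=0$.
The five-term exact sequence now shows that the transgression
\begin{align}\label{eq:transgression}
\mathrm{Hom}(Z, \Q) \to H^{2}(\Sigma, \Q)
\end{align}
is an isomorphism.
Its target is non-zero, so $Z \cong \Z$ and $\Xi \cong \Sigma_{\alpha}$ for some $\alpha$.
The image of (\ref{eq:transgression}) is spanned by $\alpha$.
Therefore $k\alpha=l\beta$ in $H^{2}(\Sigma, \Z)$ for some non-zero integers $k$ and $l$.

Suppose that $\Xi$ is residually finite.
Then so is $\Sigma_{k\alpha}$, which contains $\Xi$ with finite index.
However, $\Sigma_{k\alpha} \cong \Sigma_{l\beta}$ contains $\Sigma_{\beta}$.
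This contradicts Theorem \ref{thm:deligne}.
\end{proof}

Propositions \ref{prop:abelian} and \ref{prop:genus2} together with Lemma \ref{lem:nonrf} prove Corollary \ref{cor:infinite}.

\end{document}
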